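\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\lips}{\mathcal{L}}
\newcommand{\cone}{\mathrm{Cone}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Cone alternatives for Gaussian random fields,\\ without the kinematic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To threshold a random field of test statistics for a convex cone alternative, one needs the expected Euler characteristic (EC) of its excursion set. Taylor and Worsley (2013) showed, using the Gaussian Kinematic Formula, that the EC densities are mixtures of those of $\chi$ or $F$ fields. We give a simpler proof. By rotational symmetry, the field and its first two derivatives at a point already have a mixture distribution when the cone is polyhedral, and the EC is an integral of a function of these quantities. One argument covers all three test statistics and extends to every closed convex cone, in the full range of dimensions.
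\end{abstract}

\section{Introduction}

There are two established ways of finding the expected Euler characteristic (EC) of an excursion set. The older one counts critical points, and gave the EC densities of the Gaussian, $\chi^2$, $T$ and $F$ fields \citep{Adler81,W94}. The newer one, the Gaussian Kinematic Formula of \citet{T06}, reads them off from the Gaussian measure of a tube about the rejection region. The purpose of both is to approximate
\[
\Pp\Bigl(\max_{s\in S}T(s)\ge t\Bigr),
\]
where $T$ is a random field of test statistics on a search region $S\subset\real^D$.

Here $T$ tests for a mean in a convex cone, as in the fMRI analysis of \citet{Friman}. \citet[Theorems 1--3]{TW13} found the EC densities of three such fields. The case of known variance also yields to the union-intersection method \citep{TW08}. For the two normalized fields, which are the main results, the only proof we know of is the original one. It combines the kinematic formula, the Gaussian EC formula on a subset of the sphere, the spherical tube formula, and an analysis of the tube about each rejection region near its singular points. The kinematic formula is itself a substantial theorem; see \citet[Chapter 15]{RFG} and, for a recent proof of a special case, \citet{Fu}. The spherical Hadwiger theorem \citep{Knoerr,WW} now suggests why mixtures should appear, but it too is a deep result.

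We need none of these tools. The mixture formulas follow from a rotation argument, Morse's theorem and a change of variables, and no expected determinant has to be evaluated. The classical explicit densities are used only at the end, to rewrite the mixtures in terms of intrinsic volumes.

The closest earlier idea is Remark 2 of \citet{TW13}, which views the field as a patchwork of $\chi$ fields and sketches a count of critical points for the orthant. We replace the conditioning in that sketch by a symmetry, and the count by an exact integral, which also controls the passage to non-polyhedral cones. For a single Gaussian vector, splitting by faces and then approximating is the standard derivation of the $\bar\chi$ distribution \citep{MT,AL}. Averaging a Morse count over linear functions goes back at least to \citet{CL}.

Section \ref{sec:test} defines the statistics and gives the symmetry argument. Section \ref{sec:ec} derives the EC densities, and Section \ref{sec:app} specializes them to the cone used in fMRI. The conversion to intrinsic volumes is in Appendix \ref{app:iv}.

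\section{The test statistics}\label{sec:test}

\subsection{Definitions}

Let $S\subset\real^D$ be compact and piecewise smooth without concave corners: near each of its points, it is the image of a convex polyhedron under a smooth diffeomorphism. Then $S$ is a disjoint union of manifolds $M$, its {\em strata} (interior, faces, edges and so on). We write $d=\dim M$, and $ds$ for the finite measure that equals $d$-dimensional volume on each $M$. Dots denote derivatives in $s$, and a subscript $M$ restricts them to the tangent space of the stratum through $s$. The {\em jet} of a function $f$ is $Jf=(f,\dot f,\ddot f)$. The letter $K$ stands for various constants.

Under the null hypothesis the data $Z=(Z_1,\dots,Z_n)'$ are i.i.d.\ Gaussian fields near $S$, with mean zero, variance one, $C^2$ sample paths and $\mathrm{Var}(\dot Z_1(s))$ nonsingular. Let $U$ be a non-empty closed subset of the unit sphere $O^{n-1}$ such that $C=\cone(U)=\{au:a\ge0,\ u\in U\}$ is convex. Let $l$ be the dimension of the largest linear subspace in $C$. Fix a $k$-dimensional subspace $V\supset U$, for instance the span of $U$. Put $\nu=n-k$ and let $Z_\bot$ be the projection of $Z$ onto $V^\bot$. The statistics are
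\[
\bar\chi=\max_{u\in U}u'Z,\qquad
T_{\rm IN}=\frac{\bar\chi}{\|Z_\bot\|/\sqrt\nu},\qquad
T_{\rm LR}=\frac{\bar\chi}{\sqrt{(\|Z\|^2-\bar\chi^2)/n}},
\]
where $T_{\rm IN}$ requires $\nu\ge1$.

Fix $t>0$ and put $\kappa=t/\sqrt\nu$ and $c=t/\sqrt{n+t^2}$. Provided $0/0$ does not occur (see Lemma \ref{lem:dim}), each of the three excursion sets above $t$ has the form
\[
X=\{s\in S:\bar\chi(s)\ge\tau(s)\},
\]
with $\tau$ as in the following table. We assume the stated restriction on $D$ throughout.
\begin{center}
\begin{tabular}{llll}
Statistic & $\tau$ & Restriction & $X_j$\\ \hline
$\bar\chi$ & $t$ & none & $\{\chi_j\ge t\}$\\
$T_{\rm IN}$ & $\kappa\|Z_\bot\|$ & $D<\nu+\max(l,1)$ & $\{F_{j,\nu}\ge t^2/j\}$\\
$T_{\rm LR}$ & $c\|Z\|$ & $D<n$ & $\{F_{j,n-j}\ge t^2(n-j)/(jn)\}$
\end{tabular}
\end{center}
The last column shows what $X$ becomes when $C$ is a $j$-dimensional subspace of $V$. In the last row $X_n$ is to be read as all of $S$.

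Let $\Pi$ be the nearest point projection onto $C$. Then $\|\Pi Z\|=\max(\bar\chi,0)$, and $\|\Pi z\|^2$ has the Lipschitz gradient $2\Pi z$. We shall work with
\[
f=G(Z)=\|\Pi Z\|^2-\tau^2 .
\]
On $S$ we have $\{f>0\}\subset X$, and $X$ agrees with $\{f\ge0\}$ wherever $\bar\chi>0$. Write $f_L$ for this field when $C$ is replaced by a subspace $L\subset V$. Orthogonal maps of $V$, extended by the identity on $V^\bot$, preserve both $\tau$ and the law of $Z$. The law of $f_L$ therefore depends only on $j=\dim L$, and we also write $f_j$.

Since the variance is constant, $\dot Z(s)$ is independent of $Z(s)$. So, given $Z(s)=z$ with $\nabla G(z)\ne0$,
\begin{equation}\label{eq:xi}
\dot f_M(s)=\|\nabla G(z)\|\,\xi ,
\end{equation}
where $\xi$ is distributed as the gradient of $Z_1$ along $M$. This is a $d$-dimensional Gaussian vector, nondegenerate uniformly in $s$.

\subsection{Mixture representation of the jet}

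For polyhedral $C$, let $p_j(U)$ be the probability that $\Pi Z(s)$ lies in the relative interior of a $j$-dimensional face. Every face contains the largest subspace in $C$, so $p_j(U)=0$ for $j<l$. The next lemma is the source of all the mixture formulas.

\begin{lemma}\label{lem:mix}
Let $C$ be polyhedral and fix $s$. Almost surely $f$ is $C^2$ near $s$, and the law of $Jf(s)$ is the mixture of the laws of $Jf_j(s)$, $0\le j\le k$, with weights $p_j(U)$.
\end{lemma}

\begin{proof}
Let $A$ be a face of $C$ with linear span $L$, and let $C^\circ$ be the polar cone. The points that project into the relative interior of $A$ form the convex set
\[
R_A=\mathrm{relint}(A)+(C^\circ\cap L^\bot),
\]
on which $\Pi$ is the orthogonal projection onto $L$. These finitely many sets partition $\real^n$. Hence $Z(s)$ is almost surely interior to one of them, and then $f=f_L$ near $s$.

Whether $Z(s)\in R_A$ depends only on the directions of its components in $L$ and in $V\cap L^\bot$. Let $Q$ act on these two subspaces by independent, uniformly distributed orthogonal maps, independent of $Z$. Replacing $Z$ by $QZ$ preserves the law of $Z$ and does not change $f_L$ at any point. It also makes the two directions independent and uniform, so $\Pp(QZ(s)\in R_A\mid Z)$ is almost surely constant. Thus the event $\{Z(s)\in R_A\}$ is independent of the whole field $f_L$. Summing over faces gives the result.
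\end{proof}

For a general convex cone, $p_1(U),\dots,p_k(U)$ are the usual $\bar\chi$ weights \citep{LL,TK}, characterized by
\begin{equation}\label{eq:weights}
\Pp(\bar\chi(s)\ge t)=\sum_{j=1}^kp_j(U)\,\Pp(\chi_j\ge t)\qquad\text{for all }t>0 .
\end{equation}
They are unique because the $\chi_j$ densities are linearly independent, and their existence will come out of the proof of Theorem \ref{thm:mix}. We set $p_j(U)=0$ for $j>k$.

\subsection{Dimensionality}

Say that a $C^1$ function $h$ {\em defines} a compact set $X\subset S$ if $X=\{s\in W:h(s)\ge0\}$ for some compact neighborhood $W$ of $X$ in $S$, and $h$ and $\dot h_M$ have no common zero in $X$. By compactness, $|h|+\|\dot h_M\|$ is then bounded away from zero on $W$. We use the standard stability of this situation: any $\tilde h$ close enough to $h$ in $C^1$ defines $\{s\in W:\tilde h(s)\ge0\}$, and this set is homeomorphic to $X$. (Slide along a vector field that is tangent to the strata and transverse to $\{h=0\}$.)

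\begin{lemma}\label{lem:dim}
Almost surely $\bar\chi>0$ on $X$, and $f$ defines $X$.
\end{lemma}

\begin{proof}
We use the argument of \citet{Bul}. If a locally Lipschitz map $Y$ on an open part of $M$ has a zero, then $\liminf_{\epsilon\to0}\epsilon^{-d}\,\mathrm{vol}\{\|Y\|\le\epsilon\}>0$. By Fatou's lemma, a random $Y$ almost surely has no zero if $\Pp(\|Y(s)\|\le\epsilon)=o(\epsilon^d)$ uniformly in $s$.

A point of $X$ with $\bar\chi\le0$ is a zero of $Y=(\bar\chi,\tau)$, which is impossible if $\tau=t$. For $T_{\rm LR}$ the probability above is $O(\epsilon^n)$. For $T_{\rm IN}$ the two components are independent. The probability is then $O(\epsilon^{\nu+l})$ if $l\ge1$, since $\bar\chi\ge\chi_l$. It is $o(\epsilon^\nu)$ if $l=0$, since $\bar\chi=0$ only when $Z$ lies in the null set $\partial C^\circ$. In every case it is $o(\epsilon^d)$, by the restriction on $D$.

Now take $Y=(f,\dot f_M)/\bar\chi$ on $\{\bar\chi>0\}$. In all three cases $(\Pi z)'\nabla G(z)\ge2(1-c^2)\|\Pi z\|^2$, so $\|\nabla G(Z)\|\ge2(1-c^2)\bar\chi$. By \eqref{eq:xi},
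\[
\Pp(\bar\chi>0,\ \|Y\|\le\epsilon)\le K\epsilon^d\,\Pp(\bar\chi>0,\ |G(Z)|\le\epsilon\bar\chi)=o(\epsilon^d),
\]
because $\{z:\Pi z\ne0,\ G(z)=0\}$ is a $C^1$ hypersurface. For $W$ take any compact neighborhood of $X$ on which $\bar\chi>0$.
\end{proof}

\section{Expected EC of the excursion set}\label{sec:ec}

Write $\varphi$ for the EC. When the $Z_i$ are isotropic with $\mathrm{Var}(\dot Z_i)=I$, the {\em EC densities} $\rho_d(t)$ of a field $T$ built from them are the coefficients in
\begin{equation}\label{eq:ec}
\Ee\,\varphi\{s\in S:T(s)\ge t\}=\sum_{d=0}^D\lips_d(S)\rho_d(t),
\end{equation}
where $\lips_d$ is intrinsic volume \citep{W95}. We denote those of the Gaussian, $\chi_j$, $T_\nu$ and $F_{j,\nu}$ fields by $\rho^{\rm G}_d(t)$, $\rho_d^\chi(t;j)$, $\rho_d^{\rm T}(t;\nu)$ and $\rho_d^{\rm F}(t;j,\nu)$. In view of Lemma \ref{lem:mix}, our task is to show that the left side of \eqref{eq:ec} is linear in the law of the jet.

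\subsection{The EC as an integral}

Let $N_s$ be the outward normal cone of $S$ at $s$, which is $\{0\}$ in the interior. Suppose a smooth function $h$ defines $X$ and is a Morse function there. This means that each critical point of $h|_M$ in $X$ is nondegenerate, and that $\dot h$ is not orthogonal there to any adjacent stratum of higher dimension. Morse's theorem \citep[Section 9.3]{RFG} states that
\begin{equation}\label{eq:morse}
\varphi(X)=\sum_{s\in X:\ \dot h(s)\in N_s}\mathrm{sign}\det\bigl(-\mathrm{Hess}\,(h|_M)(s)\bigr),
\end{equation}
where an empty determinant is 1.

The functions $f(s)e^{-y's}$, $y\in\real^D$, all define the same set, so we may average \eqref{eq:morse} over $y$. Fix a continuous probability density $q$ on $\real^D$ supported in the unit ball. Where $f>0$, put $g=\log f$ and
\[
\Phi(s,Jf)=\int_{N_s}q(\dot g-v)\det(-H)\,dv,\qquad H=\ddot g_M+v'\mathrm{II}.
\]
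Here $\mathrm{II}$ is the second fundamental form of $M$ at $s$, and $dv$ is $(D-d)$-dimensional volume. Put $\Phi=0$ where $f\le0$. In the interior of $S$, $\Phi$ is just $q(\dot g)\det(-\ddot g)$.

The integrand vanishes unless $\|\dot g-v\|\le1$, which forces $\|\dot g_M\|\le1$ and $\|v\|\le1+\|\dot g\|$. Since $\ddot g_M=\ddot f_M/f-\dot g_M\dot g_M'$ and $\mathrm{II}$ is bounded, for $f>0$ we get
\begin{equation}\label{eq:bound}
|\Phi(s,Jf)|\le K\,1_{\{\|\dot f_M\|\le f\}}\,\bigl(\|Jf\|/f\bigr)^d .
\end{equation}

\begin{lemma}\label{lem:int}
Suppose a function $f$ defines $X$, has a Lipschitz gradient, and is $C^2$ near $ds$-almost every point. Then $\varphi(X)=\int_X\Phi(s,Jf(s))\,ds$.
\end{lemma}

\begin{proof}
On $W$ the indicator in \eqref{eq:bound} keeps $f$ away from zero, so all the integrals converge absolutely. First let $f$ be smooth, and put $h=fe^{-y's}$. The critical points of $h|_M$ in $X$ correspond to the solutions of $\dot g(s)-v=y$ with $v$ normal to $M$ at $s$. At such a point $\dot h=hv$ and $\mathrm{Hess}\,(h|_M)=hH$. Split into tangent and normal parts, the derivative of the map $(s,v)\mapsto\dot g(s)-v$ is block triangular with diagonal blocks $H$ and $-I$. Its Jacobian with respect to $dv\,ds$ is therefore $|\det H|$. The pairs $(s,v)$ with $v$ orthogonal to an adjacent higher stratum form a null set, so by Sard's theorem $h$ is a Morse function for almost all $y$. Integrating \eqref{eq:morse} against $q(y)\,dy$ and changing variables from $y$ to $(s,v)$ gives the formula.

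In general, apply this to mollifications of $f$. They converge in $C^1$, so the left side is eventually $\varphi(X)$. Their jets are bounded and converge $ds$-almost everywhere, and the indicator in \eqref{eq:bound} keeps their values uniformly away from zero on $W$. The right side converges by bounded convergence.
\end{proof}

\begin{lemma}\label{lem:L1}
If $\max(l,1)\le j\le k$ then $\int_S\Ee|\Phi(s,Jf_j(s))|\,ds<\infty$.
\end{lemma}

\begin{proof}
For a subspace, $G$ is a quadratic polynomial, so $\|Jf_j\|\le K(1+\|JZ\|)^2$. Given $Z(s)=z$ and the vector $\xi$ of \eqref{eq:xi}, $JZ(s)$ is Gaussian with bounded variance and mean $O(\|z\|+\|\xi\|)$. Hence $\Ee(\|Jf_j\|^d\mid z,\xi)$ times the density of $\xi$ is at most $K(1+\|z\|)^{2d}$. The indicator in \eqref{eq:bound} confines $\xi$ to a ball of radius $f_j/\|\nabla G(z)\|$, whose volume cancels the factor $f_j^{-d}$. So
\[
\Ee|\Phi(s,Jf_j(s))|\le K\,\Ee\Bigl(1_{\{G(Z)>0\}}(1+\|Z\|)^{2d}\,\|\nabla G(Z)\|^{-d}\Bigr).
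\]
On $\{G>0\}$, $\|\nabla G(Z)\|$ is at least a positive constant times $1$, $\chi_{j+\nu}$ or $\chi_n$ in the three cases. The expectation is finite, because $d<j+\nu$ in the second case and $d<n$ in the third.
\end{proof}

\subsection{The cone random fields}

\begin{theorem}\label{thm:mix}
If $\cone(U)$ is convex then, for each of $\bar\chi$, $T_{\rm IN}$ and $T_{\rm LR}$,
\[
\Ee\,\varphi(X)=\sum_{j=\max(l,1)}^kp_j(U)\,\Ee\,\varphi(X_j).
\]
\end{theorem}

\noindent{\bf Remark:} No stationarity is assumed. Any version of \eqref{eq:ec} for the $\chi$ and $F$ fields on $S$, including the non-isotropic one with Lipschitz--Killing curvatures, therefore passes to the cone fields.

\begin{proof}
Let $C$ be polyhedral. By Lemma \ref{lem:mix}, Fubini's theorem and Lemma \ref{lem:dim}, Lemma \ref{lem:int} applies almost surely to $f$, and likewise to each $f_j$ in the sum. Since $\Phi=0$ outside $X$,
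\[
\Ee\,\varphi(X)=\int_S\Ee\,\Phi(s,Jf)\,ds
=\sum_jp_j(U)\int_S\Ee\,\Phi(s,Jf_j)\,ds
=\sum_jp_j(U)\,\Ee\,\varphi(X_j).
\]
The middle step is Lemma \ref{lem:mix}, the term $j=0$ vanishes because $f_0\le0$, and Lemma \ref{lem:L1} justifies the interchanges.

For general $C$, let $C^m=\cone(U^m)$ be the polyhedral cone generated by the largest subspace in $C$ and the first $m$ points of a dense sequence in $U$. It has the same $l$. Keep $V$ and $\tau$ fixed, and mark the other associated objects by a superscript $m$. The projections $\Pi^m$ converge to $\Pi$ locally uniformly, so $f^m\to f$ in $C^1$. Also $X^m\subset X$, and $\bar\chi^m>0$ on $W$ for large $m$, so that $X^m=\{s\in W:f^m(s)\ge0\}$. By Lemma \ref{lem:dim} and stability, almost surely $\varphi(X^m)=\varphi(X)$ for all large $m$.

The mixture also gives uniform integrability. With $\sigma=\int_Sds$, Lemmas \ref{lem:int} and \ref{lem:mix} show that for $a>0$
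\[
\Ee\bigl(|\varphi(X^m)|-a\sigma\bigr)^+\le\sum_{j=\max(l,1)}^k\int_S\Ee\bigl(|\Phi(s,Jf_j)|-a\bigr)^+ds .
\]
The right side does not involve $m$, and tends to zero as $a\to\infty$ by Lemma \ref{lem:L1}. Hence $\Ee\,\varphi(X^m)\to\Ee\,\varphi(X)$. Passing to a subsequence along which the weights $p_j(U^m)$ converge gives the formula with the limiting weights. The case where $S$ is a point and $\tau=t$ is \eqref{eq:weights}, so these limits are the $p_j(U)$.
\end{proof}

We can now read off the three results of \citet{TW13}.

\begin{theorem}\label{thm:dens}
If $\cone(U)$ is convex and $t>0$, the EC densities of $\bar\chi$, $T_{\rm IN}$ and $T_{\rm LR}$ are
\begin{align*}
\rho_d^{\bar\chi}(t)&=\sum_{j=1}^kp_j(U)\,\rho_d^\chi(t;j)=\sum_{i=0}^{k-1}\lips_i(U)\,\rho^{\rm G}_{d+i}(t),\\
\rho_d^{\rm IN}(t)&=\sum_{j=1}^kp_j(U)\,\rho_d^{\rm F}\Bigl(\frac{t^2}j;j,\nu\Bigr)
=\sum_{i=0}^{k-1}\lips_i(U)\,\rho^{\rm T}_{d+i}(t;\nu)\Bigl(1+\frac{t^2}\nu\Bigr)^{-i/2},\\
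\rho_d^{\rm LR}(t)&=\sum_{j=1}^np_j(U)\,\rho_d^{\rm F}\Bigl(\frac{t^2}j\,\frac{n-j}n;j,n-j\Bigr),
\end{align*}
for all $d$, for $d<\nu+\max(l,1)$, and for $d<n$, respectively.
\end{theorem}

\noindent{\bf Remark:} Terms of zero weight are omitted. In the last line the densities for $j=n$ are those of $X_n=S$, namely 1 for $d=0$ and 0 otherwise. There is no $T$ field in more than $\nu$ dimensions, and there $\rho^{\rm T}$ is given by formula \eqref{eq:T} below, as in \citet{TW13}.

\begin{proof}
For the mixtures, substitute \eqref{eq:ec} for each $\Ee\,\varphi(X_j)$ in Theorem \ref{thm:mix} and collect the coefficient of $\lips_d(S)$. For the other two expressions, substitute \eqref{eq:chiG} and \eqref{eq:FT} from Appendix \ref{app:iv} into the mixtures, and sum over $j$ using \eqref{eq:LU}.
\end{proof}

\section{Application}\label{sec:app}

In the fMRI example of \citet{TW13}, an unknown delay in the response leads to a planar cone of angle $\alpha<\pi$. Here $k=2$, $l=0$, $p_1=1/2$ and $p_2=\alpha/(2\pi)$. The set $X_1$ is the disjoint union of the two one-sided excursion sets of a $T_\nu$ field. So for $D\le\nu$, Theorem \ref{thm:mix} says that
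\[
\Ee\,\varphi\{T_{\rm IN}\ge t\}=\Ee\,\varphi\{T_\nu\ge t\}+\frac\alpha{2\pi}\,\Ee\,\varphi\{F_{2,\nu}\ge t^2/2\},
\]
whether or not the noise is isotropic. The last term is the price of not knowing the delay.

\appendix

\section{Weights and intrinsic volumes}\label{app:iv}

The intrinsic volumes of $U\subset\real^n$ are defined by the volume $\sum_i\omega_{n-i}r^{n-i}\lips_i(U)$ of its $r$-neighborhood for small $r$, where $\omega_i$ is the volume of the unit ball in $\real^i$. If $|\varrho-1|<r<1$, this neighborhood meets the sphere $\|z\|=\varrho$ in the set where
\[
\max_{u\in U}u'z\ge c\|z\|,\qquad c=\frac{\varrho^2+1-r^2}{2\varrho}\in(0,1).
\]
By Theorem \ref{thm:mix} for $T_{\rm LR}$, with $S$ a point, the area of this set is the $p_j(U)$-mixture of the corresponding areas for the spheres $O^{j-1}$. Integrating over $\varrho$ and comparing powers of $r$ gives
\begin{equation}\label{eq:LU}
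\lips_i(U)=\sum_{j=1}^kp_j(U)\,\lips_i(O^{j-1}).
\end{equation}
For the sphere, $\lips_i(O^{j-1})=2^{i+1}\pi^{i/2}\Gamma(\frac{j+1}2)/(i!\,a!)$ if $i=j-1-2a$ for an integer $a\ge0$, and it is zero otherwise.

It remains to verify two identities among the classical densities, in which the cone plays no part. They appear in \citet{TW13}; we check them directly from the following formulas of \citet{Adler81} and \citet{W94}. With $\mathcal D=-(2\pi)^{-1/2}\,\partial/\partial t$,
\[
\rho_d^{\rm G}(t)=\mathcal D^d\,\Pp(Z_1\ge t),\qquad\rho_d^\chi(t;j)=\mathcal D^d\,\Pp(\chi_j\ge t),
\]
and for $1\le d<j+\nu$,
\begin{multline}\label{eq:W}
\rho_d^{\rm F}\Bigl(\frac{t^2}j;j,\nu\Bigr)=
\frac{2\,(d-1)!\,(1+\kappa^2)^{-(j+\nu-2)/2}}{(4\pi)^{d/2}\,\Gamma(\frac j2)\Gamma(\frac\nu2)}
\sum_{\substack{a,b\ge0\\2a+b\le d-1}}\frac{(-1)^{d-1+a+b}}{a!}\\
\times\Gamma\Bigl(\frac{j+\nu-d}2+a\Bigr)\binom{\nu-1}b\binom{j-1}{d-1-2a-b}\kappa^{j-d+2a+2b}.
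\end{multline}

Let $\gamma_j(x)=x^{j-1}e^{-x^2/2}/(2^{j/2-1}\Gamma(\frac j2))$ be the $\chi_j$ density, extended by this formula to all real $x$. In terms of Hermite polynomials,
\[
x^{j-1}=\sum_{i+2a=j-1}\frac{(j-1)!}{2^a\,a!\,i!}\,\mathrm{He}_i(x),\qquad
-\frac{d}{dx}\rho_i^{\rm G}(x)=\frac{\mathrm{He}_i(x)\,e^{-x^2/2}}{(2\pi)^{(i+1)/2}} .
\]
The duplication formula $(j-1)!=2^{j-1}\pi^{-1/2}\Gamma(\frac j2)\Gamma(\frac{j+1}2)$ now gives $\gamma_j=-\sum_i\lips_i(O^{j-1})\,d\rho_i^{\rm G}/dx$. Integrating from $t$ to $\infty$ and applying $\mathcal D^d$,
\begin{equation}\label{eq:chiG}
\rho_d^\chi(t;j)=\sum_{i=0}^{j-1}\lips_i(O^{j-1})\,\rho^{\rm G}_{d+i}(t).
\end{equation}

Next put $\theta=\arctan\kappa$ and
\[
I(r)=\int_0^\infty\gamma_j(w\sin\theta-r\cos\theta)\,\gamma_\nu(w\cos\theta+r\sin\theta)\,dw .
\]
The exponential factors multiply to $e^{-w^2/2}e^{-r^2/2}$. To find the coefficient of $r^{d-1}$, take $r^{2a}$ from $e^{-r^2/2}$, $r^b$ from $(w\cos\theta+r\sin\theta)^{\nu-1}$ and $r^{d-1-2a-b}$ from $(w\sin\theta-r\cos\theta)^{j-1}$. What is left to integrate is $w^{j+\nu-d-1+2a}e^{-w^2/2}$, and we find that $(2\pi)^{-d/2}I^{(d-1)}(0)$ is \eqref{eq:W}, term by term. On the other hand, substituting $x=w\cos\theta+r\sin\theta$ gives
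\[
I(r)=\sec\theta\int_{r\sin\theta}^\infty\gamma_j(\kappa x-r\sec\theta)\,\gamma_\nu(x)\,dx .
\]
Moving the lower limit to 0 changes this by a smooth function of order $r^{j+\nu-1}$, which does not affect $I^{(d-1)}(0)$ when $d<j+\nu$. Differentiating under the integral then gives
\[
\rho_d^{\rm F}(t^2/j;j,\nu)=(1+\kappa^2)^{d/2}\,\Ee\,\rho_d^\chi(\kappa\chi_\nu;j),
\]
which also holds for $d=0$, where both sides are $\Pp(\chi_j\ge\kappa\chi_\nu)$. Halving the case $j=1$ shows that
\begin{equation}\label{eq:T}
\rho_d^{\rm T}(t;\nu)=(1+\kappa^2)^{d/2}\,\Ee\,\rho_d^{\rm G}(\kappa\chi_\nu)
\end{equation}
for $d\le\nu$; for larger $d$ this is the definition. Combining the last two displays with \eqref{eq:chiG}, for $d<j+\nu$,
\begin{equation}\label{eq:FT}
\rho_d^{\rm F}(t^2/j;j,\nu)=\sum_{i=0}^{j-1}\lips_i(O^{j-1})\,\rho^{\rm T}_{d+i}(t;\nu)\,(1+\kappa^2)^{-i/2}.
\end{equation}

\end{document}
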